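\documentclass{article}
\usepackage[margin=1.3in]{geometry}
\usepackage{indentfirst}
\usepackage{cite,amsmath,amssymb,amsfonts,amsthm,enumitem}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{claim}{Claim}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\F}{\mathbb F}
\newcommand{\K}{\mathbb K}
\newcommand{\C}{\mathcal C}
\newcommand{\bA}{\mathbf A}
\newcommand{\bB}{\mathbf B}
\newcommand{\bG}{\mathbf G}
\newcommand{\bH}{\mathbf H}
\newcommand{\bM}{\mathbf M}
\newcommand{\bT}{\mathbf T}
\newcommand{\bU}{\mathbf U}
\newcommand{\bX}{\mathbf X}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\mult}{\operatorname{mult}}

\begin{document}

\title{Support Constrained Gabidulin Codes\\ over the Smallest Possible Fields}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
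Gabidulin codes of length $n$ exist over $\F_{q^s}$ exactly when $s\geq n$. Distributed applications also prescribe zeros in the generator matrix. Yildiz and Hassibi showed that every zero pattern compatible with the MDS property is attained by a Gabidulin code of dimension $k$ once $s\geq\max\{n,k-1+\log_q k\}$.
In this paper, we show that $s\geq n$ is always enough, as conjectured by Liu, Wei, Wachter-Zeh and Schwartz.
We prove this for every $q$ and for the more general constraints in which each row must be orthogonal to a given subspace of $\F_q^n$. For such constraints, even existence over large extensions was known in general only for $q\geq k-1$.
Moreover, any Gabidulin code can be used: a random change of coordinates over $\F_q$ succeeds with probability at least $1/2$, which gives a construction in expected polynomial time.
When the constraints rule out a maximum rank distance (MRD) code, subcodes of Gabidulin codes achieve the best rank distance over the same fields.
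Finally, we extend the method to random puncturings of arbitrary MRD codes and prove the Ultimate GM--MRD conjecture of Guo, Xing, Yuan and Zhang over every base field.
\end{abstract}

\section{Introduction}
When a codeword is computed jointly by several sources, each of which sees only some of the messages, certain entries of the generator matrix are forced to be zero. One would like to meet these constraints with a structured code that loses nothing in distance or in field size. For the Hamming metric, Dau \textit{et al.} \cite{dau} conjectured that a Hall-type condition on the zeros, which is necessary for any MDS code, is sufficient for a Reed--Solomon code over any field with at least $n+k-1$ elements. Here $n$ is the length and $k$ is the dimension. This GM--MDS conjecture was proved by Lovett \cite{lovett} and by Yildiz and Hassibi \cite{yhmds}.

In network coding the relevant distance is the rank distance, and Reed--Solomon codes are replaced by the Gabidulin codes of \cite{delsarte,gabidulin}. Following work of Halbawi \textit{et al.} \cite{halbawi} on networks with three sources, Yildiz and Hassibi \cite{yh} proved that the same Hall-type condition guarantees a Gabidulin code over $\F_{q^s}$ whenever
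\begin{equation}\label{eq:old}
s\geq\max\{n,\;k-1+\log_q k\}.
\end{equation}
They left open how to find such a code efficiently, and in particular how long a random search takes. Liu \textit{et al.} \cite{liu} extended the theorem to the sum-rank metric and conjectured that (\ref{eq:old}) can be replaced by $s\geq n$ \cite[Conjecture 1, second part]{liu}.

The rank metric does not single out any basis of $\F_q^n$, so it is natural to let each row be constrained by an arbitrary subspace instead of a set of coordinates. Guo \textit{et al.} \cite{gxyz} introduced these constraints. In parallel with the Hamming-metric theory of \cite{bgm}, they showed that meeting all of them is equivalent to optimal list decoding of the dual code. Their GM--MRD theorem says that Gabidulin codes over large extensions meet them. After an erratum of July 2026, it requires $q\geq k-1$. For smaller $q$, Yuan and Zhu \cite{yz} proved an approximate version, with a bounded loss in rank, which suffices for list decoding capacity. Guo \textit{et al.} also conjectured that a random puncturing of \emph{any} sufficiently long MRD code meets all the constraints. Zullo \cite{zullo} proved this Ultimate GM--MRD conjecture for $q\geq k$, with a starting length exponential in $k$, and asked about small base fields and polynomial lengths.

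In this paper, we remove the second term of (\ref{eq:old}) and all of these restrictions on $q$. Our main result (Theorem \ref{thm:main}) is that for every $q$ and every $s\geq n$, every Gabidulin code in $\F_{q^s}^n$ is isometric to one that satisfies the given subspace constraints, provided that the necessary Hall-type condition holds. A random isometry fails with probability exponentially small in $n$, and never more than $1/2$. The range of $s$ is optimal. We also prove the Ultimate GM--MRD conjecture for every $q$, with a starting length polynomial in $n$ (Theorem \ref{thm:mrd} and Corollary \ref{cor:all}).

Two ideas are behind the main result. The first is to work with the parity check matrix, which leads to a polynomial of low enough degree at every rate. The second is to show that this polynomial is nonzero by differentiating. The Frobenius map has derivative zero, so each row of a Moore matrix behaves, to first order, like a generic vector relative to the rows below it. We show that this weak form of genericity is enough for a classical theorem of Lov\'asz \cite{lovasz} on hyperplane sections of subspace arrangements.

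Section \ref{sec:coding} sets up the problem and derives the coding results from two claims about the nonvanishing of determinants. Section \ref{sec:algebraic} proves the claims, starting from a more general statement about subspace arrangements. Section \ref{sec:conclusion} lists what remains open.

\section{Gabidulin Codes with Subspace Constraints}\label{sec:coding}
We first recall the rank metric, the constraints and Gabidulin codes. Then we encode the constraints by two determinants. Assuming that one of them is nonzero on Moore matrices (Claim \ref{claim:1}), we prove the main theorem and its version for subcodes. A stronger statement (Claim \ref{claim:2}) then covers all MRD codes.

\subsection{Rank Distance}
Throughout, $q$ is any prime power, $1\leq k\leq n$, and $r=n-k$. Vectors are rows and $c\cdot v=\sum_jc_jv_j$. For a matrix $\bH$ we write $\ker\bH=\{c:\bH c^T=0\}$. The rank of $c\in\F_{q^s}^n$ is the dimension over $\F_q$ of the span of its entries, that is,
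\begin{equation}
\rank(c)=n-\dim\{v\in\F_q^n:c\cdot v=0\}.
\end{equation}
A code is an $\F_{q^s}$-linear subspace $\C\subset\F_{q^s}^n$, and its rank distance $d_R$ is the least rank of a nonzero codeword. If $\dim\C=k$, then $d_R\leq n-k+1$, and $\C$ is MRD when equality holds. For $k<n$, MRD codes can exist only when $s\geq n$, by the bound $sk\leq n(s-d_R+1)$ of \cite{delsarte}.

For $\bA\in\GL_n(\F_q)$, the map $c\mapsto c\bA$ preserves rank. A code is MRD if and only if no nonzero codeword is orthogonal to a $k$-dimensional subspace of $\F_q^n$. Equivalently, $\C\bA$ is MDS for every $\bA\in\GL_n(\F_q)$. Hence, the dual of an MRD code is MRD. So is the \emph{puncturing} $\C\bA$ by any matrix $\bA$ over $\F_q$ with at least $k$ columns and full column rank.

\subsection{Support Constraints (Subspace Constraints)}
A \emph{pattern} is a list of subspaces $V_1,\dots,V_k\subset\F_q^n$. A code of dimension $k$ \emph{attains} it if it has a generator matrix whose rows $c_1,\dots,c_k$ satisfy
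\begin{equation}\label{eq:constraints}
c_i\cdot v=0\qquad\text{for all }i\in[k]\text{ and }v\in V_i.
\end{equation}
If $V_i$ is spanned by the unit vectors $e_j$ with $j\in\mathcal Z_i$, then (\ref{eq:constraints}) says that row $i$ is zero on $\mathcal Z_i$. These are the support constraints of \cite{yh}. Define
\begin{equation}\label{eq:ell}
\ell=\max_{\emptyset\neq\Omega\subset[k]}\Big(\dim\bigcap_{i\in\Omega}V_i+|\Omega|\Big)\geq k.
\end{equation}
Suppose that a code attains the pattern and that $\Omega$ gives the maximum. The rows indexed by $\Omega$ are independent and orthogonal to $\bigcap_{i\in\Omega}V_i$, so $\ell\leq n$. Enlarging this intersection to a subspace of dimension $\ell-1$ imposes only $|\Omega|-1$ more conditions, so some nonzero combination of these rows is orthogonal to the larger subspace. Therefore,
\begin{equation}\label{eq:upper}
d_R\leq n-\ell+1.
\end{equation}
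In particular, an MRD code can attain the pattern only if
\begin{equation}\label{eq:hall}
\dim\bigcap_{i\in\Omega}V_i+|\Omega|\leq k\qquad\text{for all nonempty }\Omega\subset[k].
\end{equation}
We call such patterns \emph{admissible}. They are the generic kernel patterns of \cite{gxyz}.

Let $W_i=V_i^\perp\subset\F_q^n$ and $W_\Omega=\sum_{i\in\Omega}W_i$. When we work over an extension field, $W_i$ also denotes its span over that field. Then (\ref{eq:constraints}) says that $c_i\in W_i$, and (\ref{eq:hall}) becomes
\begin{equation}\label{eq:hallW}
\dim W_\Omega\geq r+|\Omega|\qquad\text{for all nonempty }\Omega\subset[k].
\end{equation}
The $V_i$ of an admissible pattern can be enlarged, keeping (\ref{eq:hall}), until
\begin{equation}\label{eq:maximal}
\dim V_i=k-1,\qquad \dim W_i=r+1\qquad\text{for all }i\in[k].
\end{equation}
This is \cite[Corollary 3.2]{gxyz}, and Appendix \ref{appx:hall} has a short proof. A code that attains the enlarged pattern attains the original one. So, whenever we treat a single admissible pattern, we will assume (\ref{eq:maximal}).

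\subsection{Gabidulin Codes}
For a vector $\alpha$, let $\alpha^{[e]}$ be obtained by raising every entry to the power $q^e$. For a finite set $E$ of nonnegative integers, let $\bM_E(\alpha)$ be the matrix with rows $\alpha^{[e]}$, $e\in E$, in increasing order of $e$. For $E=\{0,\dots,a-1\}$, this is the Moore matrix, and we write $\bM_a(\alpha)$. If $\bA$ has entries in $\F_q$, then
\begin{equation}\label{eq:moore}
\bM_E(\alpha)\bA=\bM_E(\alpha\bA).
\end{equation}
A \emph{linearized polynomial} is a polynomial $p(x)=\sum_ea_ex^{q^e}$. It acts as an $\F_q$-linear map, and its $q$-degree is the largest $e$ with $a_e\neq0$.

Let the entries of $\alpha\in\F_{q^s}^n$ be independent over $\F_q$. Then $\bM_a(\alpha)$ has rank $\min\{a,n\}$, and the Gabidulin code with evaluation points $\alpha$ is the MRD code generated by $\bM_k(\alpha)$. We will use the classical fact \cite{gabidulin} that its dual is again a Gabidulin code: there is $\beta\in\F_{q^s}^n$ with entries independent over $\F_q$ such that
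\begin{equation}\label{eq:dual}
\text{row space of }\bM_k(\alpha)=\ker\bM_r(\beta).
\end{equation}

\subsection{Two Determinants}
Fix a pattern satisfying (\ref{eq:hall}) and (\ref{eq:maximal}). By (\ref{eq:hallW}), the $W_i$ span $\F_q^n$, so
\[
S=\{(w_1,\dots,w_k)\in W_1\times\dots\times W_k:\ w_1+\dots+w_k=0\}
\]
has dimension $k(r+1)-n=(k-1)r$. Fix a basis of $S$ over $\F_q$. For an $r\times n$ matrix $\bH$ over any field $\K\supset\F_q$, let $\Phi(\bH)$ be the determinant of the map
\begin{equation}\label{eq:phi}
S\otimes\K\to(\K^r)^{k-1},\qquad(w_1,\dots,w_k)\mapsto(\bH w_1^T,\dots,\bH w_{k-1}^T).
\end{equation}
Since $w_k=-\sum_{i<k}w_i$, the kernel of this map consists of the relations among the spaces $W_i\cap\ker\bH$. Thus $\Phi(\bH)\neq0$ if and only if the sum of these spaces is direct.

Similarly, let the columns of $\mathbf V_i\in\F_q^{n\times(k-1)}$ be a basis of $V_i$. For a $k\times n$ matrix $\bG$, let $\Psi(\bG)$ be the determinant of the map
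\begin{equation}\label{eq:psi}
(\K^k)^{k-1}\to(\K^{k-1})^k,\qquad(h_1,\dots,h_{k-1})\mapsto(h_1\bG\mathbf V_1,\dots,h_k\bG\mathbf V_k),
\end{equation}
where $h_k=-\sum_{i<k}h_i$. Empty determinants equal $1$. Determinants playing the role of $\Psi$ appear in \cite{yh,gxyz,zullo}. The following properties are checked in Appendix \ref{appx:properties}.
\begin{enumerate}[label=\textbf{P\arabic*.},ref=P\arabic*]
\item\label{p:rows} $\Phi$ and $\Psi$ are polynomials over $\F_q$, homogeneous of degree $k-1$ in each row of their argument. Multiplying the argument on the left by a square matrix $\bT$ multiplies them by $(\det\bT)^{k-1}$. In particular, for $k\geq2$ they vanish unless the argument has full row rank.
\item\label{p:column} $\Phi$ has total degree at most $k-1$ in the entries of any one column.
\item\label{p:direct} Let $\C\subset\K^n$ have dimension $k$, generator matrix $\bG$ and parity check matrix $\bH$. Then
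\[
\Phi(\bH)\neq0\iff\text{the sum of the spaces }\C\cap W_i\text{ is direct}\iff\Psi(\bG)\neq0.
\]
In this case, each $\C\cap W_i$ is a line and $\C$ attains the pattern.
\end{enumerate}

\subsection{Example}
Take $n=4$, $k=3$ and the zero sets $\{1,2\},\{2,3\},\{3,4\}$ used as an example in \cite{yh}. Then $W_1=\langle e_3,e_4\rangle$, $W_2=\langle e_1,e_4\rangle$ and $W_3=\langle e_1,e_2\rangle$. The space $S$ has the basis $(e_4,-e_4,0)$, $(0,e_1,-e_1)$. For $\bH=(\beta_1,\beta_2,\beta_3,\beta_4)$, we get
\[
\Phi(\bH)=\det\begin{pmatrix}\beta_4&-\beta_4\\0&\beta_1\end{pmatrix}=\beta_1\beta_4,
\qquad
\bG=\begin{pmatrix}0&0&\beta_4&-\beta_3\\ \beta_4&0&0&-\beta_1\\ \beta_2&-\beta_1&0&0\end{pmatrix}.
\]
So every Gabidulin code with these parameters attains the pattern. The point is that a code of high rate has a short parity check matrix, in which only low powers of the Frobenius map appear.

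\subsection{Existence of Gabidulin Codes}
Let $x=(x_1,\dots,x_n)$ be a vector of indeterminates. We rely on the following statement, which is proved in Section \ref{sec:algebraic}.
\begin{claim}\label{claim:1}
For every $q$, the polynomial $\Phi(\bM_r(x))$ is nonzero.\hfill$\diamond$
\end{claim}
We also need the Schwartz--Zippel lemma for independent tuples.
\begin{lemma}\label{lem:sz}
Let $U\subset\F_{q^s}$ be an $\F_q$-subspace of dimension $N\geq n$. Let $P\in\F_{q^s}[x_1,\dots,x_n]$ be nonzero, of total degree at most $d$. If $y\in U^n$ is uniform among the tuples independent over $\F_q$, then
\[
\Pr[P(y)=0]\leq\frac{d}{(q-1)q^{N-1}}.
\]
\end{lemma}
\begin{proof}
We use induction on $n$, the case $n=0$ being trivial. Let $a=\deg_{x_n}P$ and let $P_1$ be the coefficient of $x_n^a$, which has degree at most $d-a$. The induction hypothesis applies to $P_1(y_1,\dots,y_{n-1})$. If this value is nonzero, then at most $a$ choices of $y_n$ give $P(y)=0$, and $y_n$ is uniform on a set of size $q^N-q^{n-1}\geq(q-1)q^{N-1}$. Adding the two bounds gives the result.
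\end{proof}

\begin{theorem}\label{thm:main}
Let $q$ be any prime power, let $1\leq k\leq n\leq s$, and let $V_1,\dots,V_k\subset\F_q^n$ satisfy (\ref{eq:hall}). Let $\C\subset\F_{q^s}^n$ be any Gabidulin code of dimension $k$, and let $\bA$ be uniform in $\GL_n(\F_q)$. Then the Gabidulin code $\C\bA$ has a generator matrix satisfying (\ref{eq:constraints}), except with probability at most
\begin{equation}\label{eq:prob}
\frac{k-1}{(q-1)^2}\;q^{\,1-\max\{k,\,n-k\}}\leq\frac12.
\end{equation}
In particular, a Gabidulin code over $\F_{q^s}$ attaining a given pattern exists if and only if $s\geq n$ and (\ref{eq:hall}) holds.\hfill$\diamond$
\end{theorem}
\begin{proof}
Let $\alpha$ and $\beta$ be as in (\ref{eq:dual}). By (\ref{eq:moore}), the code $\C\bA$ has generator matrix $\bM_k(\alpha\bA)$ and parity check matrix $\bM_r(\beta\bA^{-T})$. The vector $\beta\bA^{-T}$ is a uniformly random ordered basis of the span of $\beta_1,\dots,\beta_n$.

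By Claim \ref{claim:1} and \ref{p:rows}, $\Phi(\bM_r(x))$ is a nonzero polynomial of degree $(k-1)(q^r-1)/(q-1)$. Lemma \ref{lem:sz} with $N=n$ gives
\[
\Pr[\Phi(\bM_r(\beta\bA^{-T}))=0]\leq\frac{(k-1)\,q^r}{(q-1)^2q^{n-1}}=\frac{k-1}{(q-1)^2}\,q^{1-k}\leq\frac{k-1}{2^{k-1}}\leq\frac12.
\]
Outside this event, $\C\bA$ attains the pattern by \ref{p:direct}.

In particular, some $\bA$ lies outside this event. By \ref{p:direct} again, $\Psi(\bM_k(x))$ is therefore a nonzero polynomial. Its degree is $(k-1)(q^k-1)/(q-1)$. Applying Lemma \ref{lem:sz} to $\alpha\bA$ bounds the failure probability by $(k-1)q^{1-r}/(q-1)^2$ as well. The smaller of the two bounds is (\ref{eq:prob}).
\end{proof}

For instance, with $q=2$, $n=64$ and $k=62$, the bound (\ref{eq:old}) asks for $s\geq67$. Theorem \ref{thm:main} allows $s=64$, with failure probability below $2^{-55}$.

\begin{remark}
Theorem \ref{thm:main} answers the question in \cite{yh} about random search. Given $\bA$, compute a basis of each space $\C\bA\cap W_i$. By multilinearity of the determinant, $\C\bA$ attains the pattern if and only if we can pick one vector from each of these bases so that the chosen vectors are independent. This is a matroid intersection problem, solvable in polynomial time \cite{edmonds}. The expected number of matrices $\bA$ that we need to try is at most two.
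\end{remark}

\subsection{Subcodes of Gabidulin Codes}
For patterns that are not admissible, the padding argument of \cite[Theorem 2]{yh} now needs no extra assumption on the field.
\begin{theorem}\label{thm:subcode}
Let $V_1,\dots,V_k\subset\F_q^n$ be arbitrary subspaces, let $\ell$ be as in (\ref{eq:ell}), and let $s\geq n$. If $\ell>n$, no code attains the pattern. If $\ell\leq n$, the largest rank distance of a code in $\F_{q^s}^n$ that attains it is $n-\ell+1$, and a subcode of a Gabidulin code achieves it.\hfill$\diamond$
\end{theorem}
\begin{proof}
The negative statements were shown along with (\ref{eq:upper}). If $\ell\leq n$, append $\ell-k$ zero subspaces to the pattern. The result is admissible for dimension $\ell$, so Theorem \ref{thm:main} gives a Gabidulin code of rank distance $n-\ell+1$ that attains it. Keep the first $k$ rows of the corresponding generator matrix.
\end{proof}

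\subsection{Other MRD Codes}
To go beyond Gabidulin codes, we show that every MRD code has a puncturing that lies in a Gabidulin code of sizable codimension.
\begin{lemma}\label{lem:chain}
Let $\bG_0$ generate an MRD code in $\F_{q^s}^N$ of dimension $a$, where $1\leq a<N$, and let $g=\lceil N/a\rceil-1$. Then there exist $\bU\in\GL_N(\F_q)$, elements $\xi_1,\dots,\xi_t\in\F_{q^s}$ independent over $\F_q$ with $t\leq N$, and linearly independent linearized polynomials $p_1,\dots,p_a$ over $\F_{q^s}$ of $q$-degree at most $t-g-1$, such that
\[
(\bG_0\bU)_{lj}=p_l(\xi_j)\qquad\text{for all }l\in[a],\ j\in[t].
\]
\end{lemma}
\begin{proof}
Consider the conditions $\eta^{[i]}\in\ker\bG_0$ for $0\leq i<g$. After applying the inverse Frobenius map $i$ times to the $i$th condition, they become $ga<N$ linear equations in $\eta\in\F_{q^s}^N$. Take a nonzero solution, and let $t=\rank(\eta)$. Choose $\bU$ so that $\eta\bU^{-T}=(\eta',0)$, where $\eta'$ has $t$ independent entries. The first $t$ columns of $\bG_0\bU$ then form a matrix $\bG_1$ with $\bG_1\bM_g(\eta')^T=0$.

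Since $g\geq1$, the columns of $\bG_1$ are dependent. Any $a$ columns of $\bG_0\bU$ are independent, so $t>a$ and $\bG_1$ has rank $a$. Hence $\min\{g,t\}=\rank\bM_g(\eta')\leq t-a$, which gives $g<t$. By (\ref{eq:dual}), $\ker\bM_g(\eta')$ is generated by $\bM_{t-g}(\xi)$ for some $\xi$ with independent entries. So the rows of $\bG_1$ are the values at $\xi$ of linearized polynomials of $q$-degree less than $t-g$. These polynomials are independent because the rows are.
\end{proof}

Given $\bA\in\F_q^{N\times n}$, split $\bU^{-1}\bA$ into its first $t$ rows $\bA_1$ and its remaining rows $\bA_2$. By linearity of the $p_l$,
\begin{equation}\label{eq:split}
(\bG_0\bA)_{lj}=\bB_{lj}+p_l(y_j),\qquad y=\xi\bA_1,
\end{equation}
where the matrix $\bB$ depends only on $\bA_2$. This leads to the following extension of Claim \ref{claim:1}. It is a rank-metric counterpart of the theorem of Brakensiek, Dhar and Gopi \cite{bdg} on polynomial codes and their duals.

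\begin{claim}\label{claim:2}
Let $\F\supset\F_q$ be a field, let $p_1,\dots,p_a$ be linearly independent linearized polynomials over $\F$, and let $\bB\in\F^{a\times n}$. Define the $a\times n$ matrix $\bX$ by
\begin{equation}\label{eq:X}
\bX_{lj}=\bB_{lj}+p_l(x_j).
\end{equation}
\begin{enumerate}[label=(\roman*)]
\item If $a=r$, then $\Phi(\bX)$ is a nonzero polynomial.
\item If $a=k$, then $\Psi(\bX)$ is a nonzero polynomial.\hfill$\diamond$
\end{enumerate}
\end{claim}

\begin{theorem}\label{thm:mrd}
Let $q$ be any prime power and let $1\leq k<n\leq N$. Let $\C_0\subset\F_{q^s}^N$ be any MRD code of dimension $k$. Let $\mathcal P=\C_0\bA$, where $\bA$ is uniform among the matrices of rank $n$ in $\F_q^{N\times n}$. Then $\mathcal P$ attains a given admissible pattern of $k$ subspaces except with probability at most
\[
4kn\,q^{-N/k}.
\]
The same bound holds for $\mathcal P^\perp$ and a given admissible pattern of $n-k$ subspaces.\hfill$\diamond$
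\end{theorem}
\begin{proof}
Let $\bG_0$ generate $\C_0$. Then $\bG_0\bA$ is a generator matrix of $\mathcal P$ and a parity check matrix of $\mathcal P^\perp$. Let $F$ be the determinant $\Psi$ of the pattern in the first case, and the determinant $\Phi$ of the pattern in the second. Its total degree is $k(k-1)$ or $k(n-k-1)$, so it is at most $kn$. By \ref{p:direct}, it is enough to bound the probability that $F(\bG_0\bA)=0$.

First let $\bA$ be uniform among all $N\times n$ matrices. Apply Lemma \ref{lem:chain} with $a=k$, and condition on $\bA_2$. In (\ref{eq:split}), the $y_j$ are independent random variables, each uniform on the $q^t$ elements of the span of $\xi_1,\dots,\xi_t$. By Claim \ref{claim:2}, $F(\bX)$ is a nonzero polynomial, and its degree is at most $kn\,q^{t-g-1}$. By the usual Schwartz--Zippel lemma, it vanishes at $y$ with probability at most $kn\,q^{-g-1}\leq kn\,q^{-N/k}$. Finally, $\bA$ has rank $n$ with probability at least $\prod_{i\geq1}(1-2^{-i})>1/4$. Conditioning on this event costs a factor of at most $4$.
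\end{proof}

A union bound now handles many patterns at once. The \emph{order} of a pattern is the number of distinct nonzero subspaces in it. We use one result from \cite[Theorems 1.13 and 1.14]{gxyz}, which the erratum leaves valid for all $q$. Suppose that $\mathcal P$ is an MRD code of length $n$ and dimension $k$, and that $\mathcal P^\perp$ attains all admissible patterns of order at most $L+1$. Then, for every word $z$ and all distinct $c_0,\dots,c_L\in\mathcal P$,
\begin{equation}\label{eq:list}
\sum_{i=0}^L\rank(z-c_i)>L(n-k).
\end{equation}
That is, $\mathcal P$ meets the generalized Singleton bound for list size $L$ exactly.

\begin{corollary}\label{cor:all}
Let $q$ be any prime power, $1\leq k<n$, $L\geq1$ and $0<\delta<1$. Put $\Delta=2(L+2)n^2+\log_q(1/\delta)$. Let $\mathcal P$ be either
\begin{enumerate}[label=(\roman*)]
\item the Gabidulin code of dimension $k$ with uniformly random independent evaluation points $\alpha\in\F_{q^s}^n$, where $s\geq\Delta$, or
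\item a random puncturing of any MRD code, as in Theorem \ref{thm:mrd}, where $N\geq k\Delta$.
\end{enumerate}
With probability at least $1-\delta$, both $\mathcal P$ and $\mathcal P^\perp$ attain all of their admissible patterns of order at most $L+1$, and (\ref{eq:list}) holds.\hfill$\diamond$
\end{corollary}
\begin{proof}
For the two codes together, there are at most $2q^{(L+1)n^2}(L+2)^n\leq2q^{2(L+1)n^2}$ such patterns. In case (ii), each fails with probability at most $4n^2q^{-\Delta}$. In case (i), the relevant polynomial is $\Psi(\bM_k(x))$ for $\mathcal P$ and $\Phi(\bM_k(x))$ for $\mathcal P^\perp$. Both are nonzero and have degree at most $nq^k$, so Lemma \ref{lem:sz} bounds each failure probability by $nq^{n-\Delta}$. Since $n\geq2$, both $8n^2$ and $2nq^n$ are at most $q^{2n^2}$, and the union bound gives $\delta$.
\end{proof}

Case (i) gives the GM--MRD theorem and the exact list decoding theorem of \cite{gxyz} without any restriction on $q$. A pattern for $\mathcal P$ has order at most $k$. So case (ii) with $L=k$ proves the Ultimate GM--MRD conjecture, in the uniform form stated in \cite[Conjecture 1.1]{zullo}, for every $q$. A starting length $N=O(k^2n^2)$ is enough for a fixed $\delta$. In comparison, \cite[Theorem 1.2]{zullo} assumes $q\geq k$, and its bound requires $N$ to be exponential in $k$.

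\section{Proof of the Claims (and More)}\label{sec:algebraic}
We first prove a statement about an arbitrary number of subspaces of arbitrary dimensions. It contains Claims \ref{claim:1} and \ref{claim:2}(i), and so completes the proofs of Theorems \ref{thm:main} and \ref{thm:subcode}. We then deduce Claim \ref{claim:2}(ii) from Claim \ref{claim:2}(i). The only lemma of Section \ref{sec:coding} used here is Lemma \ref{lem:chain}, which does not depend on the claims.

\subsection{Problem Setup}
A \emph{derivation} of a field $\K$ is an additive map $\partial:\K\to\K$ with $\partial(ab)=a\,\partial b+b\,\partial a$. It acts on vectors entry by entry. Given derivations $\partial_1,\dots,\partial_n$, we call a vector \emph{constant} if all of them send it to zero. A subspace spanned by constant vectors is closed under each $\partial_j$, by the product rule. We call $b\in\K^n$ \emph{generic to first order} if
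\begin{equation}\label{eq:firstorder}
\partial_jb=e_j\qquad\text{for all }j\in[n].
\end{equation}
The entries of such a vector can be algebraic over the constants. For example, in $\F_q(x_1,\dots,x_n)$ with the partial derivatives, $x$ is generic to first order and $x^{[1]}$ is constant.

For any list of subspaces $Y_1,\dots,Y_m$, we continue to write $Y_\Omega=\sum_{i\in\Omega}Y_i$.

\subsection{Main Result}
\begin{theorem}\label{thm:algebraic}
Let $\bX$ be an $r\times n$ matrix of the form (\ref{eq:X}). Let $W_1,\dots,W_m\subset\F_q^n$ be subspaces with $\dim W_\Omega\geq r+|\Omega|$ for all nonempty $\Omega\subset[m]$. Over the field $\F(x_1,\dots,x_n)$, put $Y_i=W_i\cap\ker\bX$. Then
\[
\dim Y_i=\dim W_i-r\qquad\text{and}\qquad\dim Y_\Omega\geq|\Omega|
\]
for all $i\in[m]$ and all nonempty $\Omega\subset[m]$.\hfill$\diamond$
\end{theorem}
Under (\ref{eq:hallW}) and (\ref{eq:maximal}), the theorem says that $Y_1,\dots,Y_k$ are lines spanning a space of dimension $k$. Their sum is direct, so $\Phi(\bX)\neq0$. This is Claim \ref{claim:2}(i). Claim \ref{claim:1} is the case $\bB=0$ and $p_l(x)=x^{q^{l-1}}$.

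\subsection{Sketch of the Proofs}
We impose the rows of $\bX$ one at a time. Each step intersects all the subspaces with a hyperplane $b^\perp$, and should lower the surplus $r$ in (\ref{eq:hallW}) by only one. If the entries of $b$ are algebraically independent over a field of definition of the subspaces, this follows from Lov\'asz's theorem on Dilworth truncations \cite{lovasz} (see also \cite[Section 5]{rw}). The rows of a Moore matrix are algebraically dependent, so we need the conclusion under the weaker hypothesis (\ref{eq:firstorder}). This is Lemma \ref{lem:key}.

For Claim \ref{claim:2}(ii), the rows of a parity check matrix are not available in such a convenient form. We instead cut by hyperplanes defined over $\F_q$, which is possible until $r$ drops to about $\log_qk$. (A logarithmic threshold of this kind appears, for a different reduction, in \cite{yz}.) The rate is then so high that Lemma \ref{lem:chain} gives a useful form for the parity check matrix of \emph{any} MRD code, and Claim \ref{claim:2}(i) applies.

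\subsection{Proof of Theorem \ref{thm:algebraic}}
\begin{lemma}\label{lem:key}
Let $b\in\K^n$ be generic to first order, and let $\rho\geq1$ be an integer. Let $Y_1,\dots,Y_m\subset\K^n$ be spanned by constant vectors, with $\dim Y_\Omega\geq\rho+|\Omega|$ for all nonempty $\Omega\subset[m]$. Put $Y'_i=\{w\in Y_i:b\cdot w=0\}$. Then
\[
\dim Y_i'=\dim Y_i-1\qquad\text{and}\qquad\dim Y'_\Omega\geq\rho-1+|\Omega|
\]
for all $i\in[m]$ and all nonempty $\Omega\subset[m]$.
\end{lemma}
\begin{proof}
If $b\cdot w=0$, then applying $\partial_j$ and using (\ref{eq:firstorder}) gives
\begin{equation}\label{eq:diff}
e_j\cdot w=-\,b\cdot\partial_jw.
\end{equation}
So a nonzero constant vector is never orthogonal to $b$. Each $Y_i$ contains such a vector, which proves the first assertion.

For the second, we use induction on $m$, so only $\Omega=[m]$ needs to be treated. Let
\[
R=\{(w_1,\dots,w_m)\in Y_1\times\dots\times Y_m:\ w_1+\dots+w_m=0\},
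\]
which is closed under every $\partial_j$. Define the linear map
\[
\phi:R\to\K^m,\qquad\phi(w_1,\dots,w_m)=(b\cdot w_1,\dots,b\cdot w_m).
\]
Its kernel $R'$ is the space of relations among the $Y'_i$. Its image lies in the hyperplane of vectors whose entries sum to zero.

\medskip
\textbf{Case 1:} The image of $\phi$ is this whole hyperplane, as always happens for $m=1$. Then $\dim R'=\dim R-(m-1)$, and
\begin{align*}
\dim Y'_{[m]}&=\sum_i(\dim Y_i-1)-\dim R'\\
&=\sum_i\dim Y_i-\dim R-1=\dim Y_{[m]}-1\geq\rho-1+m.
\end{align*}

\textbf{Case 2:} The image is smaller. Then it is orthogonal to some $u\in\K^m$ whose entries are not all equal. Take any $w=(w_1,\dots,w_m)\in R'$. By (\ref{eq:diff}),
\[
(e_j\cdot w_1,\dots,e_j\cdot w_m)=-\phi(\partial_jw)\qquad\text{for all }j\in[n].
\]
The right side is orthogonal to $u$, so $\sum_iu_iw_i=0$. Since $u_iw_i\in Y'_i$, this means that $(u_1w_1,\dots,u_mw_m)\in R'$. Iterating and taking linear combinations, we get
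\[
(f(u_1)w_1,\dots,f(u_m)w_m)\in R'\qquad\text{for every polynomial }f\text{ over }\K.
\]
Let $I=\{i:u_i=u_1\}$ and $J=[m]\setminus I$, both nonempty. Choose $f$ with $f(u_i)=1$ on $I$ and $f(u_i)=0$ on $J$. We conclude that $\sum_{i\in I}w_i=0$ for every $w\in R'$. In other words, $Y'_I\cap Y'_J=0$. By the induction hypothesis,
\[
\dim Y'_{[m]}=\dim Y'_I+\dim Y'_J\geq2(\rho-1)+m\geq\rho-1+m.\qedhere
\]
\end{proof}

We now prove Theorem \ref{thm:algebraic}. Row operations over $\F$ preserve both $\ker\bX$ and the form (\ref{eq:X}). As the $p_l$ are independent, we may assume that
\[
p_l(x)=x^{q^{d_l}}+\text{terms of higher degree},\qquad d_1<d_2<\dots<d_r.
\]
For $0\leq l\leq r$, let $Y_i^{(l)}$ consist of the vectors in $W_i$ that are orthogonal to rows $l+1,\dots,r$ of $\bX$. We show by downward induction on $l$ that
\begin{equation}\label{eq:induction}
\dim Y^{(l)}_i=\dim W_i-(r-l),\qquad\dim Y_\Omega^{(l)}\geq l+|\Omega|.
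\end{equation}
These dimensions do not change under field extension, so we may compute them over any field containing $\F$ and the entries of those rows. For $l=r$, (\ref{eq:induction}) is the hypothesis. For $l=0$, it is the theorem.

Assume (\ref{eq:induction}) for some $l\geq1$. Put $z_j=x_j^{q^{d_l}}$, and work in the rational function field $\K=\F(z_1,\dots,z_n)$ with $\partial_j=\partial/\partial z_j$. All the $\partial_j$ vanish on the subfield $\K_0=\F(z_1^q,\dots,z_n^q)$. Rows $l+1,\dots,r$ of $\bX$ have entries in $\K_0$. So each $Y_i^{(l)}$ is the solution space of a linear system over $\K_0$, and is spanned by constant vectors. The $j$th entry of row $l$ is $z_j$ plus an element of $\K_0$, so this row is generic to first order. Lemma \ref{lem:key} with $\rho=l$ now gives (\ref{eq:induction}) for $l-1$.\qed

\subsection{Proof of Claim \ref{claim:2}(ii)}
For $k=1$ we have $\Psi=1$, so let $k\geq2$. As before, the pattern satisfies (\ref{eq:hallW}) and (\ref{eq:maximal}).

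For a nonzero polynomial $P$ and a point $b$, let $\mult(P,b)$ be the least total degree of a monomial in $P(b+x)$. We use the multiplicity version of the Schwartz--Zippel lemma \cite{dkss}: if $P\in\F_q[x_1,\dots,x_n]$ is nonzero of total degree $d$, then
\begin{equation}\label{eq:msz}
\sum_{b\in\F_q^n}\mult(P,b)\leq d\,q^{n-1}.
\end{equation}

\begin{lemma}\label{lem:hyperplane}
If $r\geq1$ and $q^r\geq k-1$, there is a hyperplane $\Pi\subset\F_q^n$ such that $\dim(W_i\cap\Pi)=r$ for all $i$, and $\dim\sum_{i\in\Omega}(W_i\cap\Pi)\geq r-1+|\Omega|$ for all nonempty $\Omega\subset[k]$.
\end{lemma}
\begin{proof}
Call $b\in\F_q^n$ \emph{bad} if $\Phi(\bH)$ becomes the zero polynomial when the last row of $\bH$ is set to $b$. We first show that some nonzero $b$ is not bad.

Let $P(x)=\Phi(\bM_r(x))$, which is nonzero by Claim \ref{claim:1}. Put $d_0=(k-1)(q^{r-1}-1)/(q-1)$. By \ref{p:rows}, $P$ is homogeneous of degree
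\[
d=d_0+(k-1)q^{r-1}=q\,d_0+(k-1).
\]
For $b\in\F_q^n$, the rows of $\bM_r(b+x)$ are $b+x^{[l]}$ for $0\leq l<r$. Subtracting from each row the next one does not change $\Phi$. So $P(b+x)$ is the value of $\Phi$ on the rows
\[
x^{[0]}-x^{[1]},\quad\dots,\quad x^{[r-2]}-x^{[r-1]},\quad b+x^{[r-1]}.
\]
Since $\Phi$ is homogeneous of degree $k-1$ in each row, the first $r-1$ rows contribute degree at least $d_0$ to every monomial. If $b$ is bad, expand $\Phi$ in its last row around $b$. Every term contains an entry of $x^{[r-1]}$, so $\mult(P,b)\geq d_0+q^{r-1}$. Also, $\mult(P,0)=d$. If every nonzero $b$ were bad, (\ref{eq:msz}) would give
\[
q^nd_0+(q^n-1)q^{r-1}+(k-1)q^{r-1}\leq q^nd_0+(k-1)q^{n-1},
\]
that is, $q^r+(k-2)q^{r-n}\leq k-1$. This is false for $k=2$ because $r\geq1$, and for $k\geq3$ because $q^r\geq k-1$.

Take a nonzero $b$ that is not bad, and let $\Pi=b^\perp$. Over the algebraic closure $\K$ of $\F_q$, choose $\bH$ with last row $b$ and $\Phi(\bH)\neq0$. By \ref{p:rows} and \ref{p:direct}, $\bH$ has rank $r$ and the spaces $W_i\cap\ker\bH$ are independent lines. Hence $\bH$ maps each $W_i$ onto $\K^r$. So $W_i\cap\Pi$ has dimension $r$, and $\bH$ maps it onto the vectors with last entry zero. On $\sum_{i\in\Omega}(W_i\cap\Pi)$, the map $\bH$ therefore has rank $r-1$, and its kernel contains $|\Omega|$ independent lines.
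\end{proof}

\begin{lemma}\label{lem:highrate}
Suppose that $r\geq1$ and $k\leq(q-1)q^{\lceil k/r\rceil}$. Then every MRD code $\C\subset\F_{q^s}^n$ of dimension $k$ has an image $\C\bA$, with $\bA\in\GL_n(\F_q)$, for which the sum of the spaces $\C\bA\cap W_i$ is direct.
\end{lemma}
\begin{proof}
Apply Lemma \ref{lem:chain} to a generator matrix $\bG_0$ of $\C^\perp$, with $N=n$ and $a=r$. Here $g=\lceil k/r\rceil$. In (\ref{eq:split}), fix $\bA_2=(\mathbf 0\ \ \mathbf I_{n-t})$. The choices of $\bA_1$ correspond to the vectors $y$ with entries in the span $U$ of $\xi_1,\dots,\xi_t$. The resulting matrix $\bA$ is invertible if and only if $y_1,\dots,y_t$ are independent over $\F_q$.

By Claim \ref{claim:2}(i), $\Phi(\bX)$ is nonzero. By \ref{p:column}, its degree in each $x_j$ is at most
\[
(k-1)q^{t-g-1}<q^t-q^{t-1}.
\]
Substitute $y_1,\dots,y_n\in U$ one at a time. At each step, fewer than $q^t-q^{t-1}$ values make the remaining polynomial vanish identically. For $j\leq t$, independence excludes at most $q^{t-1}$ more values. Since $|U|=q^t$, we can always continue. We obtain an invertible $\bA$ with $\Phi(\bG_0\bA)\neq0$. As $\ker(\bG_0\bA)=\C\bA^{-T}$, the matrix $\bA^{-T}$ has the required property by \ref{p:direct}.
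\end{proof}

We now prove the claim. By \ref{p:rows}, we may perform row operations to make the $p_l$ monic with distinct, increasing $q$-degrees. Let $E$ be the set of these $q$-degrees, so that $|E|=k$. Since $\Psi$ is homogeneous in each row, the homogeneous part of $\Psi(\bX)$ of degree $(k-1)\sum_{e\in E}q^e$ is $\Psi(\bM_E(x))$. (A similar passage to monomials is used in \cite{bdg}.) So it is enough to find one vector $\alpha$, over some finite extension of $\F_q$, with
\begin{equation}\label{eq:goal}
\Psi(\bM_E(\alpha))\neq0.
\end{equation}

Note that there is an $\alpha$ for which $\bM_E(\alpha)$ generates an MRD code of dimension $k$. Indeed, $\det\bM_E(x_1,\dots,x_k)$ is nonzero, because its $k!$ terms are distinct monomials. Hence $\det\bM_E(x\mathbf Y)\neq0$ for each of the finitely many $\mathbf Y\in\F_q^{n\times k}$ of rank $k$. Over a large enough field, some $\alpha$ is a root of none of these polynomials. By (\ref{eq:moore}), no nonzero combination of the rows of $\bM_E(\alpha)$ is then orthogonal to a $k$-dimensional subspace of $\F_q^n$.

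We prove (\ref{eq:goal}) by induction on $r$, with $k$ and $E$ fixed.

\medskip
\textbf{Case 1:} $r=0$. The MRD code just constructed is the whole space, and the $W_i$ are independent lines by (\ref{eq:hallW}). So (\ref{eq:goal}) follows from \ref{p:direct}.

\medskip
\textbf{Case 2:} $r\geq1$ and $q^r\geq k-1$. Take $\Pi$ from Lemma \ref{lem:hyperplane}, and let the rows of $\mathbf Q\in\F_q^{(n-1)\times n}$ be a basis of $\Pi$. Define $W'_i\subset\F_q^{n-1}$ by $W'_i\mathbf Q=W_i\cap\Pi$. These subspaces satisfy (\ref{eq:hallW}) and (\ref{eq:maximal}) with $n-1$ and $r-1$ in place of $n$ and $r$. By the induction hypothesis, \ref{p:rows} and \ref{p:direct}, some $\bM_E(\alpha')$ generates a $k$-dimensional code $\C'$ for which the sum of the spaces $\C'\cap W'_i$ is direct. The code $\C'\mathbf Q$ is generated by $\bM_E(\alpha'\mathbf Q)$, and $\C'\mathbf Q\cap W_i=(\C'\cap W_i')\mathbf Q$. So $\alpha=\alpha'\mathbf Q$ satisfies (\ref{eq:goal}), by \ref{p:direct}.

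\medskip
\textbf{Case 3:} $r\geq1$ and $q^r\leq k-2$. Let $g=\lceil k/r\rceil$, so that $k\leq gr$. Recall that $a^2\leq2^a+1$ for every positive integer $a$. If $g\leq r$, then $k\leq r^2\leq2^r+1\leq k-1$, which is impossible. Hence $g>r$, and $k\leq g(g-1)<g^2\leq2^g+1$. Thus $k\leq2^g\leq(q-1)q^g$, and Lemma \ref{lem:highrate} applies to the MRD code generated by $\bM_E(\alpha)$. The code that it produces is generated by $\bM_E(\alpha\bA)$. So $\alpha\bA$ satisfies (\ref{eq:goal}), by \ref{p:direct}.\qed

\section{Conclusion}\label{sec:conclusion}
We showed that admissible support constraints, and more generally subspace constraints, impose no cost on the field size of a Gabidulin code, whatever the rate and the base field. Any Gabidulin code can be adapted to them by a random isometry. For arbitrary MRD codes, a random puncturing from a polynomial length has the same effect.

Three questions remain open. First, our construction is randomized, and we do not give a deterministic polynomial time algorithm. Second, we do not know whether every MRD code can be adapted by an isometry alone, with no puncturing. Lemma \ref{lem:highrate} shows this when $k\leq(q-1)q^{\lceil k/(n-k)\rceil}$, which does not cover fixed rates over a fixed base field. Third, the other part of \cite[Conjecture 1]{liu} asks whether fields of size at least $n$ suffice for Reed--Solomon codes. Our argument depends on the Frobenius map and does not settle it.

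\appendix
\section{Proofs of the properties of the determinants}\label{appx:properties}
\begin{proof}[Proof of \ref{p:rows}]
In the matrix of (\ref{eq:phi}), the entries belonging to the $l$th coordinate of $\bH w_i^T$ are $\F_q$-linear forms in row $l$ of $\bH$. For each $l$, there are $k-1$ such output coordinates. Replacing $\bH$ by $\bT\bH$ composes the map with $k-1$ copies of $\bT$.

In the matrix of (\ref{eq:psi}), the entries belonging to the $l$th coordinate of $h_i$ are $\F_q$-linear forms in row $l$ of $\bG$. For each $l$, there are $k-1$ such input coordinates. Replacing $\bG$ by $\bT\bG$ precomposes the map with $h_i\mapsto h_i\bT$ for $i<k$.

If the argument does not have full row rank, some invertible $\bT$ produces a zero row. For $k\geq2$, the determinant then vanishes by homogeneity.
\end{proof}

\begin{proof}[Proof of \ref{p:column}]
Let $u$ be column $j$ of $\bH$. The map (\ref{eq:phi}) is the sum of a map not involving $u$ and the map $w\mapsto((e_j\cdot w_i)u)_{i<k}$. The latter is linear in $u$ and has rank at most $k-1$. So replacing $u$ by $\tau u$ makes the determinant a polynomial of degree at most $k-1$ in $\tau$.
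\end{proof}

\begin{proof}[Proof of \ref{p:direct}]
The first equivalence was noted after (\ref{eq:phi}). For the second, $h\mapsto h\bG$ is an isomorphism from $\K^k$ to $\C$, and $h\bG\mathbf V_i=0$ if and only if $h\bG\in W_i$. So the kernel of (\ref{eq:psi}) is isomorphic to the space of relations among the $\C\cap W_i$. Each of these $k$ spaces has dimension at least $k+(r+1)-n=1$. If their sum is direct, then each is a line, and one nonzero vector from each gives a basis of $\C$ satisfying (\ref{eq:constraints}).
\end{proof}

\section{Hall's Theorem for Subspaces}\label{appx:hall}
We show that subspaces satisfying (\ref{eq:hallW}) can be shrunk to dimension $r+1$ without violating it. The result is from \cite{gxyz}, and from \cite{dau} for coordinate subspaces. The argument is the usual submodularity proof of Hall's theorem.

Suppose, say, that $\dim W_1\geq r+2$, and let $X_1,X_2$ be distinct hyperplanes of $W_1$. We claim that $W_1$ can be replaced by one of them. If not, there are sets $\Omega_1,\Omega_2\subset\{2,\dots,k\}$, possibly empty, such that the spaces $Z_a=X_a+W_{\Omega_a}$ satisfy
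\[
\dim Z_a\leq r+|\Omega_a|,\qquad a=1,2.
\]
Since $X_1+X_2=W_1$, (\ref{eq:hallW}) gives $\dim(Z_1+Z_2)\geq r+1+|\Omega_1\cup\Omega_2|$. The intersection $Z_1\cap Z_2$ contains $X_1\cap X_2$, which has dimension at least $r$, and it also contains $W_{\Omega_1\cap\Omega_2}$. Whether or not $\Omega_1\cap\Omega_2$ is empty, it follows that $\dim(Z_1\cap Z_2)\geq r+|\Omega_1\cap\Omega_2|$. Adding these two bounds gives
\[
\dim Z_1+\dim Z_2\geq2r+1+|\Omega_1|+|\Omega_2|,
\]
a contradiction. Repeating the replacement gives (\ref{eq:maximal}).\qed

\end{document}
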